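\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bo}{\mathbf{0}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}

\title{Categories of Finite Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The finite substructures of a homogeneous structure in a finite relational language form a category whose representations generalize $\mathrm{FI}$-modules. We show that every such category has a ``triangular modulus'' (Definition \ref{defn:modulus}), a substitute for Wiltshire-Gordon's homological modulus. It follows that its permutation representations have essential socles of finite length. We also show that each of their nonzero subrepresentations grows like $n^e$ for an integer $e$. In model-theoretic terms, algebraic closure has polynomial growth in every imaginary sort of every finitely homogeneous structure.
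\end{abstract}
\maketitle

\section{Introduction}
A category is \textbf{dimension zero} when finite generation forces finite length for its representations. Wiltshire-Gordon \cite{WG} characterized these categories by means of a homological modulus, which simulates an identity arrow by a linear combination of arrows that pass through a small object. The category $\mathrm{FI}$ of finite sets and injections \cite{CEF} has no arrows from large objects to small ones, and is not dimension zero. It becomes so in the limit.

\begin{thm}[Evans--Rashwan \cite{ER}; see also \cite{SS, BFKM}]\label{thm:FI}
Over any field $k$, the permutation module $k[\mathbb{N}^d]$ of the infinite symmetric group has finite length.
\end{thm}

Finite sets may be replaced by finite graphs, orders, trees, or any other amalgamation class in a finite relational language. The role of $\mathbb{N}$ is then played by a homogeneous structure. Boja\'nczyk, Fijalkow, Klin, and Moerman \cite{BFKM} asked whether Theorem \ref{thm:FI} survives in this generality; see \cite[Question 1.2]{Evans}. A recent construction of Carnevale, Feller, Karl, and Pinsker \cite{CFKP} shows that it does not (Example \ref{ex:CFKP}).

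This leaves the question of what finiteness a finite language does impose. Few results apply to all such structures. The best known is probably the following.

\begin{thm}[Macpherson \cite{Mac}]\label{thm:Mac}
No infinite group is interpretable in a structure that is homogeneous in a finite relational language.
\end{thm}

Theorems \ref{thm:growth} and \ref{thm:modulus} show that two basic features of $\mathrm{FI}$-modules hold for every one of these structures: growth is polynomial, and a subrepresentation of a permutation module can be detected in bounded degree. The first of these contains Theorem \ref{thm:Mac} as a special case.

\subsection{Generic representations}
Let $M$ be a countably infinite structure in a finite relational language. Assume that $M$ is \textbf{homogeneous}, so that any isomorphism between finite substructures extends to an element of $G = \Aut(M)$. The finite substructures of $M$ and their embeddings form a category $\D$. We call it a \textbf{category of finite arity}, and we fix an integer $r \geq 2$ bounding the arities of the relations. By Fra\"iss\'e's theorem, these categories come from the amalgamation classes of the language.

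The representation freely generated in degree $d \in \D$ is $P^d = k\Hom_{\D}(d,-)$. Its colimit over the finite substructures of $M$ is the permutation module $k\Hom(d, M)$. Every subrepresentation of $P^d$ gives a $G$-submodule of this colimit, and every $G$-submodule arises this way. In general, a \textbf{generic representation} of $\D$ is a $kG$-module in which each vector is fixed by the pointwise stabilizer $G_A$ of some finite $A \subset M$. We say that $\D$ is \textbf{generically dimension zero} over $k$ if the finitely generated ones have finite length.

\subsection{Earlier work}
Generic representations have been studied under several names. In model theory they are the permutation modules of Camina and Evans \cite{CE}, and in computer science they are orbit-finitely spanned vector spaces \cite{BFKM}.

Finite length was proved for the rational order in \cite{BFKM}. Yang, Boja\'nczyk, and Klin \cite{YBK} proved it for binary free amalgamation classes and, in characteristic zero, for structures with suitable finite approximations. Evans \cite{Evans} developed a duality theory for Ramsey structures. Each of these works places a hypothesis on the amalgamation class. Not every category of finite arity has a Ramsey expansion of finite arity \cite{BHK}.

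The alternating sums used below are versions of the ``cogs'' of \cite{BFKM, YBK}. There, cogs are obtained by moving one point of a finite structure while fixing the others. This is impossible in general, since each point may be determined by the rest. Controlling that phenomenon is our main task.

\subsection{Definitions}
A tuple $a$ of elements of $M$ \textbf{supports} an element $x$ of a $G$-set if $G_a$ fixes $x$. A \textbf{sort} is a nonempty $G$-set $X$ with finitely many orbits in which every element has a support. Examples are $\Hom(d, M)$ and its quotients by invariant equivalence relations. The finitely generated generic representations are the quotients of the permutation modules $kX$.

Let $A$ be a finite set of elements of $M$ or of other sorts. We say that $x$ is \textbf{algebraic} over $A$, and write $x \in \acl(A)$, if the $G_A$-orbit of $x$ is finite. For infinite $A$, we take the union over finite subsets. If $k$ is a field and $V \subseteq kX$ is a subrepresentation, the part of $V$ in degree $A$ and the \textbf{Hilbert function} of $V$ are
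$$
V(A) = V \cap k[X \cap \acl(A)], \qquad h_V(n) = \max \{ \dim V(A) : A \subset M, \ |A| \leq n \}.
$$
We write $h_X(n)$ for $h_{kX}(n)$. It is the largest number of elements of $X$ that are algebraic over $n$ points of $M$.

\subsection{Results}
Throughout, $\D$ is an arbitrary category of finite arity.

\begin{thm}\label{thm:growth}
Let $k$ be a field, $X$ a sort, and $V \subseteq kX$ a nonzero subrepresentation. There are an integer $e \geq 0$ and constants $c, C > 0$ such that, for all large $n$,
$$
c\, n^{e} \leq h_V(n) \leq C n^{e}.
$$
In particular, $|X \cap \acl(A)|$ is bounded by a polynomial in $|A|$.
\end{thm}

For comparison, a direct count of types bounds the number of $G_A$-orbits on $X \cap \acl(A)$ only by $\exp(O(|A|^{r-1}))$.

A homological modulus produces an identity matrix. For categories of embeddings, we ask instead for a block triangular form with blocks of bounded size.

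\begin{defn}\label{defn:modulus}
A \textbf{triangular modulus} for $\D$ is a function $\mu$ from sorts to positive integers with the following property. Every finite subset of a sort $X$ has a partition $B_1 \sqcup \cdots \sqcup B_l$ with $|B_i| \leq \mu(X)$, together with elements $\theta_1, \ldots, \theta_l \in \Z G$, such that
\begin{itemize}
\item $\theta_i$ is a signed sum of at most $\mu(X)$ group elements,
\item $\theta_i y = 0$ for $y \in B_1 \cup \cdots \cup B_{i-1}$,
\item $\theta_i x \in x + \Z[X \setminus B_i]$ for $x \in B_i$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:modulus}
Every category of finite arity has a triangular modulus.
\end{thm}

\subsection{Consequences}
Under a homological modulus, the subrepresentations of $P^d$ are all generated in finitely many fixed degrees \cite{WG}. Under a triangular modulus $\mu$, they are all generically detected in a fixed degree.

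\begin{cor}\label{cor:short}
Over any commutative ring $k$, every nonzero subrepresentation of $kX$ contains a nonzero vector with at most $\mu(X)^2$ terms.
\end{cor}

\begin{cor}\label{cor:socle}
If $k$ is Artinian, then the socle of $kX$ has finite length and meets every nonzero subrepresentation.
\end{cor}

The next result applies to all generic representations. It resembles Burnside's theorem on the tensor powers of a faithful representation of a finite group.

\begin{cor}\label{cor:Burnside}
Let $W$ be a generic representation over a field $k$, let $Y \subseteq W$ be an orbit, and set $m = \mu(Y)^2$. Then $y \mapsto (1, y, y^{\otimes 2}, \ldots, y^{\otimes (m-1)})$ defines an injection
$$
kY \longrightarrow \bigoplus_{i < m} W^{\otimes i}.
$$
\end{cor}

Cameron \cite[Question 3.1]{Cameron} asks what distinguishes structures homogeneous in a finite language from other structures with oligomorphic automorphism group. Theorem \ref{thm:growth} gives a necessary condition that does not follow from the known bound on the number of orbits (Example \ref{ex:VI}). It also gives a quantitative form of Theorem \ref{thm:Mac} for algebras of any signature.

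\begin{cor}\label{cor:algebras}
For any algebra interpretable in $M$, with or without parameters, there is an $e$ such that $n$ elements generate a subalgebra of size $O(n^e)$. In particular, no infinite quasigroup is interpretable in $M$.
\end{cor}

\subsection{Ramsey categories}
Call $\D$ \textbf{Ramsey} if every continuous action of $G$ on a nonempty compact Hausdorff space has a fixed point. By \cite{KPT}, this says that $\D$ is a Ramsey class of rigid structures. Write $W_G$ for the coinvariants of $W$.

\begin{thm}\label{thm:Ramsey}
Let $\D$ be Ramsey and let $k$ be a field.
\begin{enumerate}
\item If $Y$ is a transitive sort, then $kY$ has a smallest nonzero subrepresentation $L_Y$.
\item Let $X$ be a sort. In any chain of subrepresentations of $kX$, the number of successive quotients of the form $L_Y$ is at most the number of $G$-orbits on $X \times X$.
\item The category $\D$ is generically dimension zero over $k$ if and only if, for each sort $X$, there is a $j$ such that every simple subquotient $W$ of $kX$ has $(W^{\otimes i})_G \neq 0$ for some $1 \leq i \leq j$.
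\end{enumerate}
\end{thm}

\begin{rem}
We do not settle whether every Ramsey category of finite arity is generically dimension zero. The proof of (3) supplies a suitable $i$ for each simple $W$, but not a uniform bound on $i$.
\end{rem}

\section{Supporting results and Examples}
We write $[n] = \{1, \ldots, n\}$, and call two tuples \textbf{conjugate} if they lie in one $G$-orbit. The language is used through a single fact: \emph{two finite families of tuples, with the same index set, are conjugate as soon as their corresponding subfamilies of size at most $r$ are conjugate.} In particular, $G$ has at most $\exp(O(m^r))$ orbits on $M^m$.

\subsection{Useful properties of algebraic closure}
Each $G_A$ has finitely many orbits on a sort $X$, so $X \cap \acl(A)$ is finite. Since there are finitely many orbits of $n$-tuples, $h_X(n)$ is finite. If $B \subseteq \acl(A)$ with $A$ and $B$ finite, then $G_A \cap G_B$ has finite index in $G_A$, and so $\acl(B) \subseteq \acl(A)$.

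We use Neumann's lemma \cite{Neumann}: if $F$ and $F'$ are finite subsets of an $H$-set, and every point of $F$ has infinite orbit, then $hF \cap F' = \varnothing$ for some $h \in H$.

A family of elements of a sort is \textbf{independent} if no member is algebraic over the others.

\begin{lem}\label{lem:independent}
There is a constant $C_0$, depending only on the language, with the following property. Let $A \subset M$ be finite, and let $x_1, \ldots, x_m$ be an independent family in a sort $X$. If each $x_i$ has at most $K$ conjugates under $G_A$, then $m \leq C_0 K^2 |A|^r$.
\end{lem}
\begin{proof}
Let $O_i = G_A x_i$. For $T \subseteq [m]$, write $x_T = \{x_i : i \in T\}$, and define a vector $c(T) \in \{0, \ldots, K\}^m$ by
$$
c_i(T) = |O_i \cap \acl(x_T)|.
$$
Let $N$ be the number of distinct vectors $c(T)$. We estimate $N$ from both sides.

Put $F = X \cap \acl(A)$. By Neumann's lemma, there is a $g$ fixing $x_T$ pointwise such that $gF$ is disjoint from $F \setminus \acl(x_T)$. Since $x_T \subseteq \acl(gA)$, we get $F \cap \acl(gA) = F \cap \acl(x_T)$. So $c_i(T) = |O_i \cap \acl(gA)|$. Regarding $A$ as a tuple, we see that $c(T)$ is determined by the $G$-orbit of $(A, gA)$. It follows that $\log N = O(|A|^r)$.

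Now choose $T$ uniformly at random, and let $\epsilon_i = 1$ or $-1$ according as $i \in T$ or not. By independence, $c_i(T \cup \{i\}) \geq c_i(T \setminus \{i\}) + 1$. So $\sum_i \epsilon_i c_i(T)$ has expectation at least $m/2$. For $\lambda > 0$, Jensen's inequality and $\cosh t \leq \exp(t^2/2)$ give
$$
\exp(\lambda m/2) \; \leq \; \mathbb{E} \exp\Big(\lambda \sum_i \epsilon_i c_i(T)\Big) \; \leq \; \sum_{c} \mathbb{E} \exp\Big(\lambda \sum_i \epsilon_i c_i\Big) \; \leq \; N \exp(\lambda^2 K^2 m / 2),
$$
where $c$ runs over the $N$ vectors. (This is Massart's estimate \cite{Massart}.) Taking $\lambda = 1/(2K^2)$, we obtain $m \leq 8K^2 \log N$.
\end{proof}

\subsection{Arrays}
The \textbf{pattern} of a sequence $\bt^1, \ldots, \bt^m \in \Q^n$ is the list of the $n$ total preorders on $[m]$ obtained by comparing these points in each coordinate. A \textbf{box} is a product of $n$ finite subsets of $\Q$. It has \textbf{width} $w$ if each factor has $w$ elements.

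\begin{defn}
An \textbf{$n$-array} is a map $\Q^n \to M^q$, written $\bt \mapsto a(\bt)$, such that the orbit of $(a(\bt^1), \ldots, a(\bt^m))$ depends only on the pattern of $\bt^1, \ldots, \bt^m$. It is an array \textbf{through} $a = a(\bo)$. Two arrays have the same \textbf{type} if their restrictions to every finite subset of $\Q^n$ are conjugate.
\end{defn}

A type is determined by one orbit for each pattern of length $r$. So \emph{there are finitely many types for given $n$ and $q$}. Finiteness of this kind is also exploited in \cite{BFM}.

If $a$ supports $x$, set $x(\bt) = gx$ for any $g$ with $ga = a(\bt)$. This applies in particular to the components and subtuples of $a$. We say that $x$ \textbf{moves in direction $u$} if it takes different values at two points that differ only in coordinate $u$. This does not depend on the choice of the two points.

\begin{lem}\label{lem:distinct}
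Suppose $a$ supports $x$ and $y$. If $x$ moves in direction $u$ and $s_u \neq t_u$, then $x(\bs) \neq y(\bt)$.
\end{lem}
\begin{proof}
Perturb $s_u$ slightly to obtain $\bs'$. The pairs $(\bs, \bt)$ and $(\bs', \bt)$ have the same pattern, so $x(\bs) = y(\bt)$ would give $x(\bs') = y(\bt) = x(\bs)$.
\end{proof}

The next lemma is the standard extraction of indiscernibles.

\begin{lem}\label{lem:extract}
Given maps $a_N : [N]^n \to M^q$ for all $N$, there is an $n$-array whose restriction to any box is conjugate to the restriction of some $a_N$ to a box of the same shape.
\end{lem}
\begin{proof}
Color each box of width $r$ in $[N]^n$ by the orbit of the restriction of $a_N$. The product Ramsey theorem \cite{GRS} gives boxes of arbitrarily large width all of whose sub-boxes of width $r$ have one color. We may take this color to be the same each time. Delete the $r$ largest values from each factor. Any $r$ remaining points can be completed to a box of width $r$ by adding deleted values. So the orbit of their entries depends only on their pattern, and the same then holds for any number of points.

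These orbits consistently describe a countable structure generated by $q$-tuples indexed by $\Q^n$. Its finite substructures embed in $M$. By homogeneity, it embeds in $M$.
\end{proof}

\begin{lem}[Adding a direction]\label{lem:direction}
Consider an $n$-array through $a$ and a subtuple $p$ of $a$. Let $S$ be a finite subset of a sort, supported by $a$ and disjoint from $\acl(p(\Q^n))$. Then there is an $(n+1)$-array through $a$ such that:
\begin{enumerate}
\item each slice $\Q^n \times \{s\}$ has the type of the given array;
\item every element of $S$ moves in direction $n+1$;
\item if $y$ is supported by $a$ and lies in $\acl(p(\Q^n))$, then $y$ does not move in direction $n+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Translation preserves patterns, so the set $F = \{x(\bt) : x \in S, \ \bt \in [N]^n\}$ is disjoint from $\acl(p(\Q^n))$. Repeated use of Neumann's lemma gives $g_1, \ldots, g_N$ fixing $p([N]^n)$ pointwise, with the sets $g_s F$ pairwise disjoint. Apply Lemma \ref{lem:extract} to $a_N(\bt, s) = g_s a(\bt)$, and translate the result by an element of $G$ so that it passes through $a$. Then (1) and (2) hold, and $p$ does not move in direction $n+1$.

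For (3), choose a finite $E \subset \Q^n$ with $y \in \acl(p(E))$. In the new array, every $y(\bo, s)$ is algebraic over $p(E \times \{s\}) = p(E \times \{0\})$. So $y(\bo, s)$ takes finitely many values, and two of them coincide.
\end{proof}

For each sort $X$, fix an $\ell$ such that every element of $X$ is supported by an $\ell$-tuple. We say that a tuple \textbf{carries} $x \in X$ if it has a subtuple of length $\ell$ that supports $x$.

\begin{lem}\label{lem:bounded}
For each sort $X$ and each $n$, there is a number $b(X,n)$ with the following property. If $p$ is a subtuple of length $n$ of an $n$-array through $a$, then at most $b(X,n)$ elements of $X$ are carried by $a$ and lie in $\acl(p(\Q^n))$.
\end{lem}
\begin{proof}
Consider all $n$-arrays through tuples $(\tilde{x}, p) \in M^{\ell} \times M^n$. In any one of them, $\tilde{x}$ supports finitely many elements of $X$. Those that lie in $\acl(p(\Q^n))$ therefore lie in $\acl(p(E))$ for some finite $E$. The same $E$ works for every array of the same type. There are finitely many types, so one $E$ works for all of them. Take $b(X,n) = h_X(n|E|)$.
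\end{proof}

\begin{defn}
A component of an array is \textbf{elementary} if it moves in at most one direction. An \textbf{$n$-grid} in a sort $X$ is an $n$-array through a tuple that carries an element $x \in X$, where $x$ moves in all $n$ directions and is algebraic over the set of values of the elementary components.
\end{defn}

By Lemma \ref{lem:distinct}, a box of width $w$ in an $n$-grid gives $w^n$ distinct elements $x(\bt)$. They are algebraic over a much smaller set.

\begin{lem}\label{lem:box}
For each grid there are constants $C$ and $K$ with the following property. For every box $T$ of width $w$, there is a set $A \subset M$ with $|A| \leq Cw$ such that each $x(\bt)$ with $\bt \in T$ has at most $K$ conjugates under $G_A$.
\end{lem}
\begin{proof}
Let $p$ be the subtuple of elementary components. For some finite $E$, the element $x$ has a finite number $K$ of conjugates over $p(E)$. By translation, $x(\bt)$ has $K$ conjugates over $p(E + \bt)$. Each component of $p$ takes at most $|E|w$ values on $E + T$. Let $A$ consist of all these values.
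\end{proof}

\subsection{Examples: growth, short vectors, and infinite length}
\begin{ex}[Finite sets]
For $\mathrm{FI}$, choose distinct points $a_u(t)$ for $u \in [d]$ and $t \in \Q$. Then $x(\bt) = (a_1(t_1), \ldots, a_d(t_d))$ is a $d$-grid in $\Hom([d], \mathbb{N})$. Its alternating sum over $\{0,1\}^d$ is a cog, and the exponent in Theorem \ref{thm:growth} is $d$.
\end{ex}

\begin{ex}[The exponent is not the length of a support]
Let $M$ be the set of leaves of the homogeneous rooted binary tree, and let $X$ be the sort of branch points. Two leaves are needed to support a branch point. However, $n$ leaves determine only $n-1$ branch points, so the exponent is $1$.
\end{ex}

\begin{ex}[The language must be finite and relational]\label{ex:VI}
Let $X$ be a countably infinite vector space over $\mathbb{F}_2$, acted on by its general linear group. There are only $\exp(O(n^2))$ orbits of $n$-tuples, yet $h_X(n) = 2^n$. Corollary \ref{cor:short} fails too. The indicator functions of the affine subspaces of dimension $n$ span a submodule of $\mathbb{F}_2 X$. It is a union of Reed--Muller codes, and its nonzero vectors have at least $2^n$ terms.
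\end{ex}

\begin{ex}[Corollary \ref{cor:socle} cannot be improved to a chain condition]\label{ex:CFKP}
The homogeneous structure $\mathbf{W}$ of \cite{CFKP} has a finite relational language. For each $n \geq 1$, it has an invariant family $\mathcal{B}_n$ of subsets of size $4^n$. By \cite[Lemma 3.5]{CFKP}, some subset of $\mathbf{W}$ has odd intersection with a member of $\mathcal{B}_n$, and even intersection with every member of $\mathcal{B}_m$ for $m \neq n$.

For a set $I$ of positive integers, let $V_I \subseteq \mathbb{F}_2 \mathbf{W}$ be spanned by the indicator functions of the members of $\mathcal{B}_n$ for $n \in I$. Then $V_I \subseteq V_J$ exactly when $I \subseteq J$. So both chain conditions fail.
\end{ex}

\section{Proofs}
\subsection{Grids have bounded dimension}
This is the main step. Like the proof of Theorem \ref{thm:Mac}, it uses a Ramsey theorem to find two families that cannot be told apart by $r$ of their members. Here one family is independent and the other fits in a narrow box.

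\begin{prop}\label{prop:grids}
For each sort $X$, there is an $H$ such that every $n$-grid in $X$ has $n < H$.
\end{prop}
\begin{proof}
Set $h = r(r-1)+1$, and let $\Sigma$ be the set of $(r-1)$-element subsets of $[h]$. Let $R$ be the set of families $\rho = (\rho_J)_{J \in \Sigma}$ of total preorders on $[r]$. Let $\Gamma$ be the finite set of functions from $R$ to the set of $G$-orbits on $M^{\ell r}$. By the Hales--Jewett theorem \cite{GRS}, there is an $H$ such that, for $n \geq H$, every coloring $\Sigma^n \to \Gamma$ has a monochromatic combinatorial line.

Suppose there is an $n$-grid in $X$ with $n \geq H$. Let $\tilde{x}$ be a subtuple of length $\ell$ that supports its element $x$. For a word $\sigma \in \Sigma^n$ and $\rho \in R$, let $c(\sigma, \rho)$ be the orbit of
$$
(\tilde{x}(\bt^1), \ldots, \tilde{x}(\bt^r)), \qquad \text{where $\bt^1, \ldots, \bt^r$ has pattern } (\rho_{\sigma_1}, \ldots, \rho_{\sigma_n}).
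$$
Color $\sigma$ by the function $c(\sigma, -)$. We obtain a nonempty set $U \subseteq [n]$ and words $\sigma^J$, for $J \in \Sigma$, all of one color. These words agree outside $U$, and $\sigma^J_u = J$ for $u \in U$. Define one more word $\sigma^*$, agreeing with them outside $U$, by putting the new letter $* = [h]$ at the positions in $U$.

Let $w$ be large, and put $\Omega = [w]^h$. For $J \subseteq [h]$ and $\omega \in \Omega$, let $\pi_J(\omega) \in \Z$ be the position of $\omega|_J$ in the lexicographic order on $[w]^J$. For $J \in \Sigma \cup \{*\}$, define points
$$
\bt^J(\omega) = \big( \pi_{\sigma^J_1}(\omega), \ldots, \pi_{\sigma^J_n}(\omega) \big) \in \Q^n .
$$

\emph{The families $(\tilde{x}(\bt^J(\omega)))_{\omega \in \Omega}$, for $J \in \Sigma \cup \{*\}$, are all conjugate.} It is enough to compare the subfamilies indexed by $\omega_1, \ldots, \omega_r \in \Omega$. Let $\rho_J$ be the preorder that $\pi_J$ induces on $[r]$, and let $\rho = (\rho_J)_{J \in \Sigma}$. For $J \in \Sigma$, the orbit of the subfamily is $c(\sigma^J, \rho)$, which does not depend on $J$.

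It remains to see that $\rho_* = \rho_J$ for some $J \in \Sigma$. List the distinct $\omega_i$ in lexicographic order. For each consecutive pair, record the first coordinate at which they differ. At most $r-1$ coordinates are recorded, so they lie in some $J \in \Sigma$. Restriction to $J$ preserves the strict order of each consecutive pair, and so $\rho_J = \rho_*$.

\emph{The family $(x(\bt^*(\omega)))_{\omega \in \Omega}$ is independent.} Choose $u \in U$. The points $\bt^*(\omega)$ have distinct integers as their coordinates in position $u$. Adding a rational $\delta \in (0,1)$ to this coordinate of a single point does not change the pattern of the family. So that change is realized by an element of $G$ that fixes the other members. Since $x$ moves in direction $u$, different choices of $\delta$ give different elements of $X$.

Now fix $J \in \Sigma$. By the two claims, the $w^h$ elements $x(\bt^J(\omega))$ are independent. The points $\bt^J(\omega)$ lie in a box of width $w^{r-1}$. Lemmas \ref{lem:box} and \ref{lem:independent} give
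$$
w^{r(r-1)+1} \leq C_0 K^2 (C w^{r-1})^r,
$$
where the constants do not depend on $w$. This is false for large $w$.
\end{proof}

\subsection{Partitioning an algebraic closure into grids}
Given a sort $X$, take $H$ as in Proposition \ref{prop:grids}, and set $b = \max_{n < H} b(X, n)$.

\begin{prop}\label{prop:partition}
Let $A \subset M$ be finite and let $S \subseteq X \cap \acl(A)$. There is a partition $S = B_1 \sqcup \cdots \sqcup B_l$ into nonempty parts of size at most $b$. Each part $B_i$ comes with a number $n < H$, called its \textbf{depth}, and an $n$-array through a tuple carrying every element of $S$, such that:
\begin{enumerate}
\item the array is a grid for each $x \in B_i$;
\item each $y \in B_1 \cup \cdots \cup B_{i-1}$ fails to move in some direction of the array.
\end{enumerate}
Moreover, at most $\binom{|A|}{n}$ parts have depth $n$.
\end{prop}
\begin{proof}
Write $A = \{a_1, \ldots, a_w\}$. Extend $(a_1, \ldots, a_w)$ to a tuple $a$ that carries every element of $S$. We build a tree whose nodes are certain decreasing sequences $I = (i_1, \ldots, i_n)$ in $[w]$, with the convention $i_0 = w+1$. Each node has a nonempty set $S_I \subseteq S$ and an $n$-array through $a$. Writing $p_I = (a_{i_1}, \ldots, a_{i_n})$, we require:
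\begin{itemize}
\item[(a)] $a_{i_u}$ moves in no direction other than $u$, and $a_i$ is constant for $i < i_n$;
\item[(b)] each $x \in S_I$ moves in all $n$ directions;
\item[(c)] $S_I \subseteq \acl\big(p_I(\Q^n) \cup \{a_i : i < i_n\}\big)$.
\end{itemize}
We may assume $S \neq \varnothing$. The root is the empty sequence, with the set $S$ and the $0$-array $a$.

Given a node $I$ and $x \in S_I$, let $\iota(x)$ be the least $i \geq 0$ such that
$$
x \in \acl\big(p_I(\Q^n) \cup \{a_1, \ldots, a_i\}\big).
$$
By (c), $\iota(x) < i_n$. Put $B_I = \iota^{-1}(0)$. For each value $i \geq 1$ of $\iota$, create a child $I' = (i_1, \ldots, i_n, i)$ with $S_{I'} = \iota^{-1}(i)$. Its array is obtained by applying Lemma \ref{lem:direction} to the set $S_{I'}$ and the subtuple $(p_I, a_1, \ldots, a_{i-1})$.

That subtuple does not move in the new direction, and $a_i$ does not move in the old ones. So (a) holds for $I'$. Conditions (b) and (c) follow from parts (1) and (2) of the lemma and the definition of $\iota$. Part (3) of the lemma gives:
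\begin{itemize}
\item[(d)] no $y \in S_I$ with $\iota(y) < i$ moves in direction $n+1$ of the array of $I'$.
\end{itemize}
By part (1), statement (d) remains true in the arrays of all descendants of $I'$.

The tree is finite, and the nonempty sets $B_I$ partition $S$. Order them lexicographically by $I$, placing each node before its descendants. Give $B_I$ the array of $I$.

By (a)--(c), this array is a grid for each $x \in B_I$. So $n < H$ by Proposition \ref{prop:grids}. Since $B_I \subseteq \acl(p_I(\Q^n))$, Lemma \ref{lem:bounded} gives $|B_I| \leq b$. If $y$ lies in an earlier part, then at some ancestor of $I$ the element $y$ has a smaller value of $\iota$ than the elements of $B_I$. So (2) follows from (d). Finally, there are $\binom{w}{n}$ decreasing sequences of length $n$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:modulus} and \ref{thm:growth}}
Given an $n$-array through $a$ and a vector $f \in kX$ whose terms are supported by $a$, write
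$$
\Delta_{\bt} f = \sum_{\epsilon \in \{0,1\}^n} (-1)^{\epsilon_1 + \cdots + \epsilon_n} f(\bt + \epsilon).
$$
This vector lies in the subrepresentation generated by $f$. If $y$ fails to move in some direction, then $\Delta_{\bt}\, y = 0$.

Every finite $S \subseteq X$ lies in $\acl(A)$ for some finite $A \subset M$. Partition it by Proposition \ref{prop:partition}. For the array of $B_i$, choose $g_\epsilon \in G$ with $g_\epsilon a = a(\epsilon)$, and put
$$
\theta_i = \sum_{\epsilon \in \{0,1\}^n} (-1)^{\epsilon_1 + \cdots + \epsilon_n} g_\epsilon .
$$
On $S$, this element acts as $\Delta_{\bo}$, so it kills the earlier parts. For $x \in B_i$ and $\epsilon \neq \bo$, Lemma \ref{lem:distinct} gives $x(\epsilon) \notin B_i$. Theorem \ref{thm:modulus} follows, with $\mu(X) = \max(b, 2^H)$.

Now let $V \subseteq kX$ be as in Theorem \ref{thm:growth}. For each finite $A \subset M$, fix a partition of $X \cap \acl(A)$ as in Proposition \ref{prop:partition}. Call a part $B_i$ \textbf{active} if $V$ contains a vector $f \in k[B_1 \cup \cdots \cup B_i]$ whose component $f'$ in $kB_i$ is nonzero. Active parts exist because $V \neq 0$. Let $e < H$ be the largest depth of an active part, over all $A$.

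Filter $V(A)$ by its intersections with the spaces $k[B_1 \cup \cdots \cup B_i]$. Only the active parts contribute, and each contributes at most $b$ to the dimension. So
$$
\dim V(A) \leq b \sum_{n \leq e} \binom{|A|}{n} \leq b\, (|A|+1)^e .
$$

For the lower bound, take an active part of depth $e$, with its array and its vectors $f$ and $f'$. Then $\Delta_{\bt} f' = \Delta_{\bt} f \in V$ for every $\bt$. As $\bt$ ranges over $\{2, 4, \ldots, 2w\}^e$, these $w^e$ vectors are nonzero and have no terms in common, by Lemma \ref{lem:distinct}. By Lemma \ref{lem:box}, they all lie in $V(A')$ for a set $A'$ of size $O(w)$. Since $h_V$ is nondecreasing, Theorem \ref{thm:growth} follows. \qed

\subsection{Proof of Corollaries \ref{cor:short}--\ref{cor:algebras}}
Let $f \in kX$ be nonzero, and partition the set of its terms as in Definition \ref{defn:modulus}. The vector $\theta_l f$ has the same coefficients as $f$ on the last part $B_l$, so it is nonzero. It has at most $\mu(X)^2$ terms. This proves Corollary \ref{cor:short}.

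Choose a finite $F \subseteq X$ that contains a translate of every subset of size at most $\mu(X)^2$. By Corollary \ref{cor:short}, every nonzero subrepresentation meets $kF$. If $k$ is Artinian, a direct sum of nonzero subrepresentations therefore has at most $\operatorname{length}_k(kF)$ summands. Given $V \neq 0$, choose a nonzero subrepresentation $V_0 \subseteq V$ with $V_0 \cap kF$ minimal. Every nonzero subrepresentation of $V_0$ contains $V_0 \cap kF$, so this intersection generates a simple subrepresentation of $V$. This proves Corollary \ref{cor:socle}.

Let $y_1, \ldots, y_s \in W$ be distinct, with $s \leq m$. For each $i$, some product of $s-1$ affine functions on $W$ vanishes at all of these vectors except $y_i$. So their images in $\bigoplus_{j<m} W^{\otimes j}$ are linearly independent. The kernel of the map in Corollary \ref{cor:Burnside} thus contains no nonzero vector with at most $m$ terms. It is zero by Corollary \ref{cor:short}.

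An interpretable algebra is a subset of a sort $X$, with operations that are equivariant for $G_P$ for some finite $P \subset M$. If $A$ consists of $P$ and supports for $n$ given elements, then $G_A$ fixes the subalgebra they generate pointwise. This subalgebra has at most $h_X(|P| + \ell n)$ elements, and Theorem \ref{thm:growth} applies. A proper subquasigroup of a finite quasigroup has at most half of its elements. So an infinite, locally finite quasigroup has $n$-generated subquasigroups of size at least $2^{n-1}$. This proves Corollary \ref{cor:algebras}. \qed

\subsection{Proof of Theorem \ref{thm:Ramsey}}
Since $G$ acts continuously on the compact space of linear orders on any sort, every sort has an invariant linear order. In particular, an element of $G$ that preserves a finite subset of a sort fixes it pointwise.

(1) Call a total preorder on a finite set $S \subseteq Y$ \textbf{good} if each class $B$ has at most $b$ elements and has an array through a tuple carrying $S$, in which the elements of $B$ move in all directions and no strictly smaller element does. Goodness passes to subsets and to translates. By Proposition \ref{prop:partition}, every finite set has a good preorder.

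By compactness, the total preorders on $Y$ whose finite restrictions are all good form a nonempty closed invariant subset of $2^{Y \times Y}$. Choose a fixed point $\preceq$. Its classes are finite. If $x$ and $gx$ lie in one class, then $g$ preserves that class, so $gx = x$. As $Y$ is transitive, $\preceq$ is a linear order.

Let $V$ and $V'$ be nonzero subrepresentations of $kY$. After translating and scaling, there are vectors $f \in V$ and $f' \in V'$ with the same largest term $x$, occurring with coefficient $1$. Let $S$ be the set of terms of $f$ and $f'$, and take the $n$-array of its class $\{x\}$. Then
$$
\Delta_{\bt} f = \Delta_{\bt}\, x = \Delta_{\bt} f'
$$
is a nonzero vector in $V \cap V'$. Together with Corollary \ref{cor:socle}, this proves (1).

Now take $V = V' = L_Y$. The vectors $\Delta_{\bo}\, x$ and $\Delta_{(-1, \ldots, -1)}\, x$ have exactly one term in common. So the standard invariant bilinear form on $kY$ is nonzero on $L_Y$, and
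\begin{equation}\label{eq:form}
(L_Y \otimes L_Y)_G \neq 0.
\end{equation}

(2) We first show that taking coinvariants is exact on generic representations, following an argument of Evans \cite{Evans}. Let $V \subseteq W$, and let $\chi : V \to \mathbb{R}/\Z$ be an invariant additive character. Its extensions to $W$ form a nonempty compact space on which $G$ acts continuously. So $\chi$ has an invariant extension. Characters separate the points of $V_G$, so $V_G \to W_G$ is injective.

Let $V_0 \subseteq \cdots \subseteq V_l \subseteq kX$ be a chain and let $i \geq 1$. Each $V_s^{\otimes i}/V_{s-1}^{\otimes i}$ surjects onto $(V_s/V_{s-1})^{\otimes i}$. By exactness,
\begin{equation}\label{eq:count}
\sum_{s=1}^{l} \dim \big( (V_s/V_{s-1})^{\otimes i} \big)_G \; \leq \; \dim k[X^i]_G \; = \; |G \backslash X^i|.
\end{equation}
Taking $i = 2$ and using (\ref{eq:form}) proves (2).

(3) Assume the stated condition. Every nonzero module has a simple subquotient. So if $kX$ had infinite length, it would have chains with arbitrarily many simple successive quotients. But (\ref{eq:count}) bounds their number by $\sum_{i=1}^{j} |G \backslash X^i|$. So every $kX$ has finite length, and $\D$ is generically dimension zero.

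Conversely, a module of finite length has finitely many simple subquotients up to isomorphism. So it is enough to find a suitable $i$ for each simple generic representation $W$. Let $Y \subseteq W$ be the orbit of a nonzero vector. If $Y$ is finite, then it is a single point, so $W$ is trivial and $i = 1$ works. Otherwise $kY$ has no nonzero invariant vector. By Corollary \ref{cor:Burnside}, $L_Y$ then embeds in $W^{\otimes s}$ for some $s \geq 1$. By (\ref{eq:form}) and exactness, $(W^{\otimes 2s})_G \neq 0$. \qed

\end{document}
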